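\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[totalwidth=14cm,totalheight=21cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\II}{I\hspace{-0.1cm}I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ct}{ct}

\title[CMC foliations with particles: the optimal angles]{Constant mean curvature foliations of (2+1)-spacetimes with particles: the optimal range of cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a globally hyperbolic maximal spacetime with particles, locally modelled on Minkowski, anti-de Sitter or de Sitter $3$-space, whose Cauchy surfaces are closed and have negative singular Euler characteristic. Chen and Tamburelli foliated $M$ by constant mean curvature surfaces when the cone angles are less than $\pi$ and $M$ contains a convex Cauchy surface. We remove the convexity assumption and find the optimal condition on the angles $\theta_i\in(0,2\pi)$: the foliation exists in every such spacetime if and only if $\theta_i+\theta_j\leq 2\pi$ for all $i\neq j$. We deduce that convexity is automatic when no angle exceeds $\pi$.
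\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Globally hyperbolic maximal (GHM) $(2+1)$-spacetimes of constant curvature over a closed surface of higher genus have been studied intensively since the work of Mess \cite{Mess}. They carry a canonical time function, whose level sets have constant mean curvature (\cite{AMT,BBZ,ABBZ}). It is natural to ask for such a time function in the presence of massive particles, that is, of cone singularities of angles $\theta_i\in(0,2\pi)$ along time-like lines (see \cite[Section 6.2]{open}).

The existing results make two assumptions: the angles are less than $\pi$, and the spacetime contains a convex Cauchy surface. In this setting Bonsante and Schlenker \cite{BS} parameterised the anti-de Sitter structures and Toulisse \cite{Tou} found their maximal surfaces. Chen and Schlenker \cite{CS1,CS2} constructed foliations by surfaces of constant Gauss curvature. Finally, Chen and Tamburelli \cite{CT} obtained the constant mean curvature (CMC) foliation in all three geometries. It was left open whether the convexity assumption is a real restriction. As for the angles, the principal curvatures of a CMC surface generally diverge at a particle of angle larger than $\pi$ (\cite{KS}), so the normal flow used in \cite{CT} is no longer available.

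The aim of this paper is to dispense with convexity and to find the exact range of angles. Throughout, the Cauchy surfaces are homeomorphic to a closed oriented surface $\Sigma$, the angles are $\bm\theta=(\theta_1,\dots,\theta_n)\in(0,2\pi)^n$ and, as in \cite{CT},
\[
\chi(\Sigma,\bm\theta)=\chi(\Sigma)+\sum_{i=1}^n\Big(\frac{\theta_i}{2\pi}-1\Big)<0 .
\]

\begin{teo}\label{thm:main}
Let $M$ be a GHM Minkowski, anti-de Sitter or de Sitter spacetime with particles such that
\begin{equation}\label{angles}\tag{$*$}
\theta_i+\theta_j\leq 2\pi\qquad\text{for all } i\neq j .
\end{equation}
Then $M$ is foliated by CMC Cauchy surfaces orthogonal to the singular lines, and every closed connected space-like CMC surface orthogonal to the singular lines is a leaf. Up to reversing time, the mean curvature increases along the foliation and ranges over $(-\infty,0)$, $\R$ or $(-\infty,-1)$, respectively.
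\end{teo}

Condition \eqref{angles} allows one angle to be arbitrarily close to $2\pi$, and it is void if there is a single particle. It cannot be weakened, even for convex spacetimes.

\begin{teo}\label{thm:sharp}
If \eqref{angles} fails, then in each of the three geometries there is a GHM spacetime with particles of angles $\bm\theta$ which contains a strictly convex Cauchy surface and has no foliation by CMC Cauchy surfaces orthogonal to the singular lines.
\end{teo}

In these examples two particles emerge from a common point. We do not try to decide which individual spacetimes are foliated when \eqref{angles} fails. Theorem \ref{thm:main} also settles the question of convexity.

\begin{teo}\label{thm:convex}
Let $M$ be a GHM Minkowski, anti-de Sitter or de Sitter spacetime with particles of angles at most $\pi$. Up to reversing time, $M$ contains a Cauchy surface orthogonal to the singular lines whose principal curvatures lie in a compact subset of $(-\infty,0)$.
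\end{teo}

This answers a question raised for anti-de Sitter spacetimes in \cite[Section 2]{BS} and again in \cite{Tou,CT}. In the flat case it confirms the expectation of Bonsante and Seppi \cite[Introduction]{BSe}. Thus the parameterisations and foliations of \cite{BS,BSe,CS1,CS2} apply, up to reversing time, to all GHM spacetimes with angles less than $\pi$.

Without convexity we have no barriers to start from, so the classical existence theory (\cite{Ger,Bar}) does not apply directly. Instead, we deform an arbitrary Cauchy surface through surfaces of bounded mean curvature. A blow-up argument, in which \eqref{angles} enters, controls their local geometry. Maximality then shows that they stay away from the boundary of $M$. In the flat and de Sitter cases we must also decide whether $M$ is expanding or contracting, and for this we solve a variant of Jang's equation.

\subsection*{Outline of the paper}
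Sections \ref{sec:background} and \ref{sec:models} contain the background. In Section \ref{sec:bounded} we study surfaces of bounded mean curvature. Theorem \ref{thm:main} is proved in Section \ref{sec:AdS} for anti-de Sitter spacetimes and in Section \ref{sec:flat} for Minkowski and de Sitter spacetimes. Theorems \ref{thm:convex} and \ref{thm:sharp} are proved in Section \ref{sec:convex}.

\section{Elliptic equations on surfaces with cone singularities}\label{sec:background}

In this section we fix the function spaces. Let $s_\kappa$ solve $s''+\kappa s=0$ with $s(0)=0$ and $s'(0)=1$. We write $D_R$ for the disk $\{r<R\}$ in the cone
\[
dr^2+s_\kappa(r)^2d\varphi^2,\qquad \varphi\in\R/\theta\mathbb Z,\quad \theta\in(0,2\pi].
\]
Fix $p>2$ such that $2-2/p<2\pi/\theta_i$ for all $i$, and put $\alpha=1-2/p$. The space $W^{2,p}$ consists of the functions whose covariant derivatives of order at most two, taken on the regular part, lie in $L^p$.

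Let $\theta<2\pi$ and $u\in W^{2,p}$. The gradient of $u$ is H\"older continuous, and its limit at the tip is invariant under the holonomy. Hence $|\nabla u|=O(r^\alpha)$. By Hardy's inequality, $W^{2,p}$ is locally the sum of the constants and of the weighted space $\{r^{-2}u,\,r^{-1}\nabla u,\,\nabla^2u\in L^p\}$. The homogeneous harmonic functions on the flat cone of angle $\theta_i$ have degrees $2\pi k/\theta_i$, and none of these lies in $(0,2-2/p]$. So, by \cite{LM}, the Laplacian $\Delta\colon W^{2,p}\to L^p$ of a closed surface with such cone points is Fredholm of index zero, and the usual interior estimate holds. By perturbation we obtain two consequences.
\begin{itemize}
\item An elliptic operator is Fredholm of index zero if its principal coefficients are continuous and agree with those of $\Delta$ at the tips, and its other coefficients are in $L^p$.
\item The interior estimate holds with a uniform constant for operators whose principal coefficients are uniformly close to those of $\Delta$.
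\end{itemize}
A cone is bi-Lipschitz to a disk and points have zero capacity. Thus the theory of divergence form equations with bounded coefficients (\cite[Chapter 8]{GT}) applies across the tips. We will also use the following maximum principle.

\begin{lemma}\label{lm:max}
Let $w$ be bounded above and continuous, with values in $[-\infty,\infty)$, on the regular part of a closed surface with cone points. If $\Delta w>0$ weakly on $\{w>c\}$, then $w\leq c$.
\end{lemma}
\begin{proof}
The function $(w-c)_+$ is bounded and subharmonic on a punctured closed Riemann surface, so it is constant. The strict inequality excludes a positive constant.
\end{proof}

\section{Geometric models}\label{sec:models}

In this section we recall the definitions, with the sign conventions of \cite{CT}, and we make a first reduction.

\subsection{Spacetimes with particles}
The model of curvature $\kappa$ near a particle of angle $\theta$ is
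\[
X_\theta:\qquad -s_\kappa'(r)^2dt^2+dr^2+s_\kappa(r)^2d\varphi^2,\qquad \varphi\in\R/\theta\mathbb Z .
\]
Here $\kappa\in\{-1,0,1\}$, except that rescaling will produce other values in $[-1,1]$. A \emph{spacetime with particles} is an oriented and time-oriented $3$-manifold locally modelled on the spaces $X_\theta$, with $\theta\leq2\pi$.

Space-like surfaces are assumed smooth away from the singular lines. Such a surface is \emph{orthogonal} to a singular line if it is locally a graph $t=u$ with $u-u(0)=o(r)$. A spacetime is \emph{globally hyperbolic} if it has a \emph{Cauchy surface}: a closed space-like surface, orthogonal to the singular lines, which meets every inextendible causal curve once. It is \emph{maximal} if every isometric embedding into another such spacetime, sending a Cauchy surface to a Cauchy surface, is onto.

We use two standard facts (see \cite[Section 6]{BBS1}).
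\begin{enumerate}
\item[(C1)] A globally hyperbolic spacetime with particles has a unique maximal extension. This is \cite[Proposition 6.24]{BBS1} for $\kappa=-1$ and \cite[Theorem 2.2]{Bru} for $\kappa=0$, and the proof does not depend on $\kappa$. Consequently, if $M$ is maximal, $M'$ is globally hyperbolic, and they share a neighbourhood of a Cauchy surface, then $M'$ embeds in $M$.
\item[(C2)] The usual causality theory holds. If $Q$ is compact and $S$ is a Cauchy surface, then $J^\pm(Q)\cap J^\mp(S)$ is compact. Causal curves in a compact set have bounded Riemannian length. The Lorentzian distance $d(y,x)$ is continuous; where it is positive, it is locally Lipschitz and realised by a curve. The same holds for the distance to $S$.
\end{enumerate}
We write $d_S$ for the signed distance from $S$, positive in the future. Two segments that meet on a singular line lie in a wedge of angle less than $\pi$, where the corner can be cut. So a maximising curve is a geodesic which either lies in a singular line or meets the singular lines at most at its ends. A curve realising $d_S$ is orthogonal to $S$.

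In a GHM spacetime $M$ we fix a future time-like vector field $Z$, smooth off the singular lines and equal to the Killing field $\partial_t$ near them. We also fix a Cauchy surface $S_0$ which is totally geodesic near the singular lines. To obtain it, truncate the local graph $u=o(r)$ of any Cauchy surface between $\pm\frac12(r-\delta)_+$, with $\delta$ small, and smooth the result.

\subsection{Surfaces in spacetimes with particles}
Let $S$ be space-like, with induced metric $I$, future unit normal $\nu$ and set of cone points $P=\{p_1,\dots,p_n\}$. Put $B=-\nabla\nu$, $\II=I(B\cdot,\cdot)$ and $H=\frac12\tr B$. The principal curvatures are $H\pm\lambda$ with $\lambda\geq0$, and they are negative on strictly future-convex surfaces. The Gauss equation reads
\[
K=\kappa-\det B=\kappa-H^2+\lambda^2 .
\]
For a graph $t=u$ in $X_\theta$ we have
\begin{equation}\label{eq:graph}
2H=-\frac1{s_\kappa'}\dv\Big(\frac{s_\kappa'^2\,\nabla u}{\sqrt{1-s_\kappa'^2|\nabla u|^2}}\Big).
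\end{equation}
The sphere of radius $\tau$ in the future of a point is umbilical, with $H=-\ct(\tau)$, where $\ct=s_{-\kappa}'/s_{-\kappa}$.

\begin{defi}
A space-like surface is \emph{admissible} if $H$ is locally Lipschitz and, near each singular line, the surface is the graph of a function $u\in W^{2,p}$.
\end{defi}

Schauder estimates on balls of radius $r/2$ then give $|\nabla u|+r|\nabla^2u|=O(r^\alpha)$. In particular the surface is orthogonal to the singular lines. In a conformal coordinate at $p_i$ we have $I=e^{2v}|z|^{\theta_i/\pi-2}|dz|^2$ with $v$ continuous. If the surface is closed, then $\int K\,dA=2\pi\chi(\Sigma,\bm\theta)$.

\begin{lemma}\label{lm:touch}
Let $S^-$ and $S^+$ be space-like surfaces through a point $x$, orthogonal to the singular lines, one of them admissible. Suppose that, near $x$, the surface $S^-$ lies in the past of $S^+$, with $H\leq a$ on $S^-$ and $H\geq b$ on $S^+$. Then $a\geq b$.
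\end{lemma}
\begin{proof}
This is classical if $x$ is regular. Otherwise write the surfaces as graphs $u^-\leq u^+$ over a small disk $D_R$. By symmetry we may assume that $S^+$ is admissible. Put $\hat u=u^+-\varepsilon(r-r^2/R)$. The function $u^--\hat u$ is non-positive at the tip and on $\partial D_R$, and positive near the tip. So it has a maximum at a regular interior point.

The term $-\varepsilon r$ raises the mean curvature by at least $c\varepsilon/r$. The other changes are $O(\varepsilon r^{\alpha-1})$. Thus the graph of $\hat u$ has $H\geq b-O(\varepsilon)$, and the regular case gives $a\geq b-O(\varepsilon)$.
\end{proof}

\begin{cor}\label{cor:unique}
Suppose that $M$ is foliated by admissible Cauchy surfaces $S_H$ of constant mean curvature $H$, increasing towards the future. Then every closed connected space-like CMC surface orthogonal to the singular lines is a leaf.
\end{cor}
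\begin{proof}
Let the surface have mean curvature $h$, and let $S_{H_1}$ and $S_{H_2}$ be the first and last leaves that meet it. Lemma \ref{lm:touch} gives $H_1\geq h\geq H_2$.
\end{proof}

We record two standard formulas. If a surface moves with normal speed $N$, then
\begin{equation}\label{eq:jacobi}
\dot H=-\tfrac12\Delta N+(H^2+\lambda^2-\kappa)N .
\end{equation}
If an admissible surface has constant mean curvature, the traceless part of $\II$ is the real part of a holomorphic quadratic differential. This differential has at most simple poles on $P$, because $B\in L^2$. So, unless $\lambda\equiv0$, we have as distributions
\begin{equation}\label{eq:hopf}
\Delta\log\lambda\geq2(\lambda^2-m^2)+\sum_i2(\pi-\theta_i)\,\delta_{p_i},\qquad m^2:=H^2-\kappa .
\end{equation}

\subsection{Particles of angle $\pi$}
In view of Corollary \ref{cor:unique}, Theorem \ref{thm:main} amounts to the existence of a foliation by admissible CMC surfaces with the stated range of $H$.

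\begin{lemma}\label{lm:pi}
It suffices to construct this foliation when at most one angle equals $\pi$.
\end{lemma}
\begin{proof}
If two angles equal $\pi$, then by \eqref{angles} none exceeds $\pi$. Let $\hat M\to M$ be a double cover branched along the largest possible even number of lines of angle $\pi$. It satisfies our assumptions on $\chi$ and on the angles, and it has zero or two lines of angle $\pi$. In the second case one more such step removes them. So it is enough to show that a foliation of the maximal extension $\hat M'$ of $\hat M$ descends to $M$.

The deck involution extends to $\hat M'$ by (C1), and it preserves each leaf by Corollary \ref{cor:unique}. Its fixed set consists of inextendible time-like geodesics. These meet the Cauchy surfaces of $\hat M$, so they extend the branch lines. The quotient of $\hat M'$ is therefore a globally hyperbolic extension of $M$, hence equal to $M$. The images of the leaves are admissible.
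\end{proof}

\emph{In Sections \ref{sec:bounded}--\ref{sec:flat} we assume \eqref{angles}, and that at most one angle equals $\pi$.} We order the angles so that $\theta_1$ is the largest. Any pair of particles with $\theta_i+\theta_j=2\pi$ then contains $p_1$, and in that case $\theta_1>\pi$.

\section{Surfaces with bounded mean curvature}\label{sec:bounded}

The goal of this section is Proposition \ref{prop:continue}, which allows us to deform the mean curvature of a Cauchy surface without using barriers.

\subsection{Charts}
Fix $\varepsilon_0>0$ so small that the interior estimate of Section \ref{sec:background} applies to \eqref{eq:graph} whenever $|\nabla u|\leq\varepsilon_0$.

\begin{defi}
Let $S$ be admissible and let $\theta$ be its angle at a point $x$. A \emph{chart of radius $R\leq1$} at $x$ consists of:
\begin{itemize}
\item a graph $t=u$ over $D_R$ in $X_\theta$, with $u(0)=0$, $\nabla u(0)=0$ and $|\nabla u|\leq\varepsilon_0$;
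\item a local isometry from a neighbourhood of this graph to the ambient spacetime, sending the graph into $S$ and its centre to $x$.
\end{itemize}
We denote by $\rho(x)$ the supremum of these radii, and we put $\rho(S)=\min_i\rho(p_i)$ (or $1$ if $n=0$).
\end{defi}

If $|H|\leq A$, then $u$ is bounded in $W^{2,p}(D_{R/2})$ in terms of $A$ and $R$. Charts need not be injective, but a chart at a cone point is injective on $D_{R/3}$. Indeed, suppose that $y,y'\in D_{R/3}$ have the same image. Lift the image of the radius from $y$ to the centre, starting at $y'$. The lift ends at a singular point, hence at the centre, and uniqueness of lifts gives $y=y'$.

A \emph{flat cigar} is a complete flat plane with two cone points whose angles add up to $2\pi$. We regard it as a totally geodesic slice in its product with a time-like line.

\begin{prop}\label{prop:blowup}
Consider closed admissible surfaces with angles $\bm\theta$ and $|H|\leq A$, in spacetimes with $|\kappa|\leq1$.
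\begin{enumerate}
\item There is $c=c(A)>0$ such that $\rho(x)\geq c\min(1,\dist(x,P))$ at every regular point.
\item Suppose that $\rho(S_k)\to0$. Rescale $S_k$ by $1/\rho(S_k)$ and base it at a cone point where $\rho$ is least. Then a subsequence converges, in $C^1$ in charts, to a flat cigar.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Otherwise there are $x_k\in S_k$ with $\rho(x_k)=o(R_k)$, where $R_k=\frac12\min(1,\dist(x_k,P))$. Choose $y_k$ in the ball $B(x_k,R_k)$ at which $(R_k-\dist(\cdot,x_k))/\rho$ is at least half of its supremum. Rescale so that $\rho(y_k)=1$. Then $\kappa$ and $H$ tend to $0$. Moreover there are $L_k\to\infty$ such that $B(y_k,L_k)$ contains no cone point and $\rho\geq1/4$ on it.

Develop $S_k$ into $X_{2\pi}$, starting from the chart at $y_k$. The projection of a space-like surface to $\{t=0\}$ does not decrease lengths. So radial paths lift, and the chart continues as a graph over $D_{L_k}$. Since $\rho\geq1/4$, these graphs are uniformly space-like and bounded in $W^{2,p}$ over each fixed disk. A subsequence converges in $C^1_{\rm loc}$ to an entire maximal graph in $\R^{2,1}$, which is a plane by Calabi's theorem \cite{Cal}. Hence $\rho(y_k)\geq2$ for large $k$, a contradiction.

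(2) After rescaling, $\rho\geq1$ at the cone points, and (1) controls the other points. Since $K\geq-o(1)$ and the angles are less than $2\pi$, the Bishop--Gromov inequality holds. The embedded disk at the base point therefore gives a lower bound for the areas of balls at bounded distance from it. By the counting argument of \cite{CGT}, the charts at bounded distance are then injective on disks of definite relative size.

A diagonal argument now gives a complete pointed limit $S_\infty$. It is a maximal surface with at least one cone point, locally contained in flat models, and $K=\lambda^2\geq0$ on it. It is not compact, since otherwise $2\pi\chi(\Sigma,\bm\theta)=\int K\,dA\geq0$. By the theorems of Cohn-Vossen and Huber \cite{Hub}, $S_\infty$ is conformally $\C$ and
\[
\int_{S_\infty}\lambda^2\,dA+\sum_{p_i\in S_\infty}(2\pi-\theta_i)\leq2\pi .
\]
By \eqref{angles}, any two cone points contribute at least $2\pi$. So if there is more than one, then there are exactly two, their angles add up to $2\pi$, and $\lambda\equiv0$. In this case $S_\infty$ is a flat cigar.

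Suppose that there is only one. The universal cover of the regular part is then conformally $\C$. The Gauss map of a maximal surface is an anti-holomorphic map to $\mathbb H^2$, so it is constant. Thus $S_\infty$ is a totally geodesic flat cone, and $\rho\geq2$ at the base point for large $k$. This contradicts the normalisation.
\end{proof}

\subsection{Collars}
The next lemma is where maximality is used.

\begin{lemma}\label{lm:collar}
Given $A,r_0>0$, there is $\delta>0$ with the following property. Let $S$ be an admissible Cauchy surface in a GHM spacetime $M$, with $|H|\leq A$ and $\rho(S)\geq r_0$. Then there is a future unit vector field $V$ along $S$, at hyperbolic distance at most $1$ from $\nu$, such that $\Psi(x,t)=\exp_x(tV)$ embeds $S\times[-\delta,\delta]$ in $M$. On the image, $|t|\leq|d_S|\leq2|t|$. In particular, the set $\{|d_S|\leq\delta\}$ is compact.
\end{lemma}
\begin{proof}
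Regard $X_{2\pi}$ as part of $\R^{2,1}$ or of a quadric in $\R^4$. Fix a bump function $\zeta$ at $0\in\R$. If $\dist(x,P)\geq r_0/10$, Proposition \ref{prop:blowup} gives a chart at $x$ of radius $cr_0/10$. For $s$ much smaller than this radius, let $V(x)$ be the normalised projection to $T_xX_{2\pi}$ of
\[
\int\zeta\big(s^{-2}\langle x-y,x-y\rangle\big)\,\nu(y)\,dA(y),
\]
the integral being taken over the chart. Points near $x$ may use the same chart. Hence $V$ is well defined and smooth, $|\nabla V|\leq C/s$, and $V$ is within $O(\varepsilon_0)$ of $\nu$. In the chart at a cone point, use a cut-off on $D_{r_0/4}\setminus D_{r_0/8}$ to interpolate between $V$ and the unit vector along $\partial_t$.

In each chart, $\exp_x(tV)$ is defined in the model. If $\delta$ is small compared with $s$, this map is a local homeomorphism for $|t|<2\delta$, and the pull-back metric is close to $-dt^2+I$. So $S\times(-2\delta,2\delta)$ becomes a spacetime with particles in which the level sets of $t$ are Cauchy surfaces. It shares a neighbourhood of $S$ with $M$, so it embeds in $M$ by (C1). The inequalities follow from the form of the metric. They imply that $\{|d_S|\leq\delta\}$ lies between the levels $t=\pm\delta$.
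\end{proof}

\subsection{Prescribing the mean curvature}

\begin{prop}\label{prop:continue}
Let $M$ be GHM. Let $F_\sigma$, $\sigma\in[0,1]$, be locally Lipschitz functions on $M$, smooth in $\sigma$ and smooth off the singular lines. Suppose that $|F_\sigma|\leq A$ and $|\partial_\sigma F_\sigma|\leq A$, and that
\begin{equation}\label{eq:positive}
F_\sigma^2-\kappa-dF_\sigma(\nu)\geq a>0
\end{equation}
for every future unit vector $\nu$ at a regular point. Then any admissible Cauchy surface with $H=F_0$ belongs to a $C^1$ family $(S_\sigma)_{\sigma\in[0,1]}$ of admissible Cauchy surfaces with $H=F_\sigma$.
\end{prop}
\begin{proof}
\emph{Step 1: local existence.} Write the surfaces as graphs along the flow of $Z$. Then $(\sigma,u)\mapsto H(u)-F_\sigma(\cdot,u)$ is a $C^1$ map with values in $L^p$, defined on an open subset of $[0,1]\times W^{2,p}$. Its derivative in $u$ is Fredholm of index zero. By \eqref{eq:jacobi}, the normal speed $N$ of an infinitesimal deformation of a solution satisfies
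\[
-\tfrac12\Delta N+\big(H^2+\lambda^2-\kappa-dF_\sigma(\nu)\big)N=\partial_\sigma F_\sigma
\]
on the regular part, and $N$ is bounded. By \eqref{eq:positive} and Lemma \ref{lm:max}, the homogeneous equation has no non-zero bounded solution, and $|N|\leq A/a$. The implicit function theorem thus gives a $C^1$ family of solutions on an interval $[0,\sigma_*)$. We have to show that any such family extends to $\sigma_*$.

A curve realising the distance from $S_\sigma$ to a point $z$ is orthogonal to $S_\sigma$. Extending or shortening it, we see that when $\sigma$ changes by $h$, this distance drops by at most $(A/a+o(1))|h|$. This holds at every $\sigma$ and for both signs of $h$, so
\begin{equation}\label{eq:speed}
|d_{S_\sigma}(z)-d_{S_{\sigma'}}(z)|\leq\tfrac Aa|\sigma-\sigma'| .
\end{equation}

\emph{Step 2: $\rho(S_\sigma)$ does not tend to $0$ as $\sigma\to\sigma_*$.} Suppose that it does. By Proposition \ref{prop:blowup}, for all $\sigma$ near $\sigma_*$ a large rescaled ball around $p_1$ is close to a ball in a flat cigar. Let $\gamma_\sigma$ be a shortest arc from $p_1$ to another cone point. Any arc from $p_1$ to another cone point which is at most twice as long lies in a disk containing only two cone points. In such a disk all simple arcs joining them are isotopic. The induced metrics vary continuously, so the other endpoint and the isotopy class of $\gamma_\sigma$ are locally constant, hence constant.

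Develop $M$ along this family of arcs. The two singular lines are sent to two time-like geodesics $L_1,L_2$ of the smooth model, which do not depend on $\sigma$. The endpoint of $\gamma_\sigma$ on $L_1$ moves with bounded speed, so it converges. The length of $\gamma_\sigma$ tends to $0$, and so does the variation of $\nu$ along it. Hence the endpoint on $L_2$ has the same limit, and $L_1$ and $L_2$ are tangent there. So $L_1=L_2$. This is absurd, because for $\sigma$ near $\sigma_*$ the developed arc is nearly a straight segment orthogonal to $L_1$.

\emph{Step 3: compactness.} Choose $\sigma_k\to\sigma_*$ such that $\rho(S_{\sigma_k})\geq r_0>0$, and let $\delta$ be given by Lemma \ref{lm:collar}. We may assume that $\frac Aa(\sigma_*-\sigma_1)\leq\delta/2$. By \eqref{eq:speed}, the collars $\Psi(S_{\sigma_k}\times[0,\delta/4])$ all lie in the compact set $Q=\{|d_{S_{\sigma_1}}|\leq\delta\}$.

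Let $\gamma=\Psi(x,\cdot)$ be a geodesic of one of these collars, and put $E=-\langle\gamma',Z\rangle$. On $Q$ we have $|E'|\leq CE^2$, and $\int E\leq C$ by (C2). Thus $E$ is comparable to $E(0)$ along $\gamma$, and therefore $E(0)\leq C/\delta$. So the surfaces $S_{\sigma_k}$ are uniformly space-like in $Q$, and their charts bound them in $W^{2,p}$.

A subsequence converges in $C^1$ and hence, by the elliptic estimate, in $W^{2,p}$. The limit is an admissible Cauchy surface with $H=F_{\sigma_*}$. The implicit function theorem at this surface extends the family.
\end{proof}

\section{The anti-de Sitter case}\label{sec:AdS}

In this section we construct the leaves. Since the construction is needed again later, we carry it out for all values of $\kappa$. Let $\mathcal J=\R$ if $\kappa=-1$, and $\mathcal J=(-\infty,-\sqrt\kappa)$ if $\kappa\geq0$.

\begin{prop}\label{prop:leaves}
Suppose that $d_{S_0}$ is bounded below on $M$. Then there is a family $(S_H)_{H\in\mathcal J}$ of admissible Cauchy surfaces of constant mean curvature $H$, increasing towards the future. It foliates an open set which contains the past of each leaf.
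\end{prop}
\begin{proof}
Let $H_0$ be the mean curvature of $S_0$, and fix $A>\max|H_0|+2$. We claim that there is a locally Lipschitz function $T$ on $M$, smooth off the singular lines and bounded below, such that
\[
dT(\nu)\geq2\ \text{ for all future unit vectors }\nu,\qquad -A\tanh(T/A)=H_0\ \text{ on }S_0 .
\]
Indeed, $d_{S_0}$ is smooth near $S_0$ off the singular lines, and almost everywhere its derivative along any future unit vector is at least $1$. This condition on the differential is convex. So mollification and a partition of unity give a function $\tilde d$, smooth off the singular lines, with $d\tilde d(\nu)\geq1/2$, $|\tilde d-d_{S_0}|\leq1$, and $\tilde d=d_{S_0}$ near $S_0$. Take $T=\Lambda\tilde d+h$, where $h$ is a smooth compactly supported extension of the required values on $S_0$ and $\Lambda$ is large.

Consider $F_s=-A\tanh((T+s)/A)$ for $s\geq0$. The surface $S_0$ solves $H=F_0$, and
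\[
F_s^2-\kappa-dF_s(\nu)\geq F_s^2-1+2(1-F_s^2/A^2)\geq1 .
\]
By Proposition \ref{prop:continue}, the equation $H=F_s$ has a solution for every $s$. Since $T$ is bounded below, $F_s\leq-3/2$ on all of $M$ when $s$ is large. For $c\in\mathcal J$, the linear homotopy from this $F_s$ to the constant $c$ satisfies \eqref{eq:positive}. We obtain a surface with $H=c$. Applying Proposition \ref{prop:continue} to constant functions, we then obtain a $C^1$ family $(S_H)_{H\in\mathcal J}$.

By \eqref{eq:jacobi}, the normal speed of this family solves
\begin{equation}\label{eq:lapse}
-\tfrac12\Delta N+(m^2+\lambda^2)N=1,\qquad m^2=H^2-\kappa>0 .
\end{equation}
So $N\geq0$ by Lemma \ref{lm:max}, and $N>0$ on the regular part by the strong maximum principle. The surfaces therefore move towards the future. They are pairwise disjoint by Lemma \ref{lm:touch}, so they foliate an open set.

Suppose that a point $x$ lies in the past of $S_H$, at distance $\ell$. Then $S_H$ touches from the past the sphere of radius $\ell$ centred at $x$. Lemma \ref{lm:touch} gives $H\geq-\ct(\ell)$. Letting $H\to-\infty$, we see that no point is at a definite distance in the past of all the leaves. Hence no point lies in the past of all of them.
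\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\kappa=-1$]
A time-like geodesic of length greater than $\pi$ is not maximising, so $|d_{S_0}|\leq\pi$ and Proposition \ref{prop:leaves} applies. The last paragraph of its proof, with time reversed and $H\to+\infty$, shows that the leaves also cover the future.
\end{proof}

\section{The Minkowski and de Sitter cases}\label{sec:flat}

In this section $\kappa\in\{0,1\}$. Two points remain. We must check the assumption of Proposition \ref{prop:leaves}, and we must show that the leaves cover the future.

\subsection{The time orientation}

\begin{prop}\label{prop:sign}
The function $d_{S_0}$ is bounded below or bounded above.
\end{prop}

For a function $f$ on $S_0$ we put
\begin{gather*}
W=\sqrt{1+|\nabla f|^2},\qquad \bar g=I+df^2,\\
B_f=\bar g^{-1}(\nabla^2f+W\II),\qquad H_f=\tfrac12\tr B_f .
\end{gather*}
Bars will refer to $\bar g$, so that $d\bar A=W\,dA$. Suppose that $f$ is the restriction to $S_0$ of a function which increases towards the future and has unit time-like gradient. The level sets of that function have unit normal $W\nu-\nabla f$, and $B_f$ is their shape operator, carried to $S_0$ by orthogonal projection. We will solve
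\begin{equation}\label{eq:jang}
H_f=\epsilon f,\qquad\text{that is,}\qquad \dv\frac{\nabla f}W=\frac{2\epsilon f}W-\tr_{\bar g}\II ,
\end{equation}
for $\epsilon\in(0,1]$. This is a differently normalised version of the regularised Jang equation of Schoen and Yau \cite{SY}. Their method was applied to $(2+1)$-gravity in \cite{GSW}.

We first round off the cone points of $S_0$. We replace $I$, in disks of radius $\delta$ on which $\II=0$, by smooth rotationally symmetric metrics of curvature at least $\kappa$. These metrics are uniformly bi-Lipschitz to $I$. The Codazzi equation still holds, $\mu:=K+\det B\geq\kappa$, and
\[
\int(\mu-\kappa)\,dA\longrightarrow\sum_i(2\pi-\theta_i)\qquad\text{as }\delta\to0 .
\]

\begin{lemma}\label{lm:jang}
On the smoothed surface, \eqref{eq:jang} has a smooth solution $f$. For small $\delta$, and with constants independent of $\epsilon$ and $\delta$:
\begin{enumerate}
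\item $|\epsilon f|\leq C$ and $W\leq2e^{C\osc f}$;
\item $\int(H_f^2-\kappa)\,d\bar A\geq\int(\det B_f-\kappa)\,d\bar A\geq\pi|\chi(\Sigma,\bm\theta)|$;
\item if $\kappa=1$, then $\osc f\leq C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The bound on $\epsilon f$ follows by evaluating \eqref{eq:jang} at the extrema of $f$. For the gradient we use Korevaar's method \cite{Kor}. Let $\Theta$ be the right-hand side of the second equation in \eqref{eq:jang}. It is the mean curvature of the graph of $f$ in the Riemannian product with $\R$. Let $\eta=\bar\nabla f=\nabla f/W^2$, so that $|\eta|_{\bar g}^2=1-W^{-2}$. We have $\bar\Delta f=\Theta/W=O(1/W)$. Since $K\geq-C$, the Jacobi equation for the vertical Killing field gives
\[
\bar\Delta\log W\geq|\bar\nabla\log W|^2-C+W\eta(\Theta).
\]
Now $\Theta$ is a function of the base point, of the unit normal of the graph and of $f$. It is Lipschitz in the first two variables and increasing in the third. Along $\eta$ the base point moves with speed at most $1/W$, and the normal with speed $|\bar\nabla\log W|/W$. Hence $W\eta(\Theta)\geq-C-C|\bar\nabla\log W|$. At a maximum of $\log W+Lf$ we obtain
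\[
0\geq L^2(1-W^{-2})-CL-C .
\]
For $L$ large this forces $W\leq2$ at that point, which proves (1).

The same estimates hold with $\II$ replaced by $t\II$, for $t\in[0,1]$. The linearised operator has zeroth order coefficient $-\epsilon$, so it is invertible. Existence follows by the continuity method.

(2) Give the Lorentzian bundle $TS_0\oplus\R\nu$ the connection
\[
D_eY=\nabla_eY-\II(e,Y)\nu,\qquad D_e\nu=-Be .
\]
By the Codazzi equation, its curvature is $\mu$ times the generator of rotations of $TS_0$. Orthogonal projection identifies $(TS_0,\bar g)$ with the orthogonal complement of $W\nu-\nabla f$, and it identifies $-B_f$ with the derivative of this unit vector. The Gauss equation for this subbundle gives
\[
\int(\mu-\det B_f)\,d\bar A=2\pi\chi(\Sigma).
\]
On the other hand $\int(\mu-\kappa)\,d\bar A\geq\int(\mu-\kappa)\,dA$. Subtracting, we get $\int(\det B_f-\kappa)\,d\bar A\geq2\pi|\chi(\Sigma,\bm\theta)|-o(1)$. Finally, $\det B_f\leq H_f^2$.

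(3) From the definition of $B_f$,
\[
\bar g(B_f\eta,\eta)=\eta(\log W)+W^{-3}\II(\nabla f,\nabla f).
\]
By the Cayley--Hamilton theorem, $|\eta|_{\bar g}^2\det B_f\leq2H_f\,\bar g(B_f\eta,\eta)$. Also $(1-|\eta|_{\bar g}^2)\det B_f\leq H_f^2/W^2$. Adding these, we find $\det B_f\leq2H_f\,\eta(\log W)+C/W$. We insert this in (2) and integrate by parts:
\[
\int W\,dA\leq C-2\int\big(H_f\bar\Delta f+\epsilon|\eta|_{\bar g}^2\big)\log W\,d\bar A\leq C+C\int\log W\,dA .
\]
Therefore $\int W\,dA\leq C$.

We conclude by De Giorgi's argument. Let $v(t)$ be the area of $\{f>t\}$, and $Y(t)=\int(f-t)_+\,dA$. Since $\Theta$ is bounded, testing \eqref{eq:jang} with $(f-t)_+$ gives $\int_{f>t}|\nabla f|\,dA\leq v+CY$. When $v$ is small, the Sobolev inequality then gives $Y\leq Cv^{3/2}=C(-Y')^{3/2}$. By the bound on $\int|\nabla f|\,dA$, the area $v(t)$ is small as soon as $t$ exceeds the median of $f$ by a constant. So $Y$ vanishes after a further bounded increase of $t$. The same argument applies to $-f$.
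\end{proof}

Fix $\epsilon$ and let $\delta\to0$ along a subsequence. By (1) we obtain a Lipschitz function $f$ on $S_0$ which is smooth and solves \eqref{eq:jang} away from $P$.

\begin{lemma}\label{lm:compare}
Let $y\in I^-(S_0)$, and let $u$ be the restriction of $d(y,\cdot)$ to $S_0$. If $u-f$ attains its maximum at a point $x$ where $u(x)>0$, then $\epsilon f(x)\geq-\ct(u(x))$.
\end{lemma}
\begin{proof}
Let $z\in S_0$ be a regular point with $u(z)>0$. Developing along a maximising geodesic from $y$ to $z$, we find a smooth function $\tilde u\leq u$ near $z$, with equality at $z$ and $H_{\tilde u}=-\ct(\tilde u)$. If $x$ is regular, take $z=x$. Then $\nabla\tilde u=\nabla f$ and $\nabla^2\tilde u\leq\nabla^2f$ at $x$, and the claim follows.

Suppose that $x$ is a cone point and that $\epsilon f(x)<b<-\ct(u(x))$. Near $x$ we have $\II=0$. The function $u$ is Lipschitz near $x$ and, by the above, locally semiconvex away from $x$. Write $W_u=\sqrt{1+|\nabla u|^2}$. In the weak sense,
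\[
\dv\frac{\nabla u}{W_u}-\frac{2b}{W_u}>0>\dv\frac{\nabla f}W-\frac{2b}W
\]
on a punctured disk. The functions are Lipschitz, so this also holds across $x$. Thus $u-f$ is a strict subsolution of a uniformly elliptic linear equation in divergence form, with bounded coefficients and no zeroth order term. It cannot have a maximum at $x$ (\cite[Theorem 8.19]{GT}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
\emph{The de Sitter case.} By Lemma \ref{lm:jang}, both $\osc f$ and $W$ are bounded, and $\max H_f^2\geq1+c$ with $c>0$ independent of $\epsilon$. Also $\osc H_f\leq C\epsilon$. So for small $\epsilon$ we have, up to reversing time, $\epsilon f\leq-1-c'$ everywhere, with $c'>0$.

Let $y$ and $u$ be as in Lemma \ref{lm:compare}, with $\max u>\osc f$. At a maximum $x$ of $u-f$ we have $u(x)\geq\max u-\osc f>0$. The lemma gives $\coth u(x)\geq1+c'$. Hence $\max u$ is bounded independently of $y$, which means that $d_{S_0}$ is bounded below.

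\emph{The Minkowski case.} Suppose that $d_{S_0}$ is unbounded in both directions. Choose $y_k\in I^-(S_0)$ such that $T_k=\max_{S_0}d(y_k,\cdot)\to\infty$. We claim that
\begin{equation}\label{eq:horizon}
d(y_k,\cdot)\geq T_k-C\qquad\text{on }S_0 .
\end{equation}
This is a version of the absence of observer horizons (compare \cite{GL}).

In a flat coordinate chart, $d(y_k,\cdot)^2$ is supported from below at each point by $0$ or by a function $-\langle\cdot-y',\cdot-y'\rangle$. So $w_k=(d(y_k,\cdot)^2-T_k^2)/T_k$ has Hessian at least $-2/T_k$ on the regular part of $M$. The functions $w_k$ are uniformly bounded above on compact sets, since $d(y_k,\cdot)\leq T_k+\max(d_{S_0},0)$.

Choose compact sets $Q^\pm$ of regular points with $S_0\subset I^-(Q^+)\cap I^+(Q^-)$. Then $\max_{Q^+}w_k\geq0$. A semiconvex function which is bounded above on a ball and bounded below at its centre is bounded below on a smaller ball. Following chains of balls in the regular part, we get $w_k\geq-C$ on $Q^-$. The same bound then holds on $S_0$, which proves \eqref{eq:horizon}.

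Apply Lemma \ref{lm:compare} to $y_k$ and let $k\to\infty$. With \eqref{eq:horizon}, it gives $f\geq-C$, independently of $\epsilon$. Reversing time gives $f\leq C$. For small $\delta$ the smooth solutions satisfy the same bounds, so $W$ is bounded on them by Lemma \ref{lm:jang}(1). Lemma \ref{lm:jang}(2) now gives $\pi|\chi(\Sigma,\bm\theta)|\leq C\epsilon^2$, which is false for small $\epsilon$.
\end{proof}

\subsection{A lower bound for the normal speed}

\begin{prop}\label{prop:lapse}
There is $c>0$ such that, on every closed admissible CMC surface with angles $\bm\theta$ and $m^2>0$, the bounded solution of \eqref{eq:lapse} satisfies $N\geq c/m^2$.
\end{prop}
\begin{proof}
Replace $I$, $\lambda$ and $N$ by $m^2I$, $\lambda/m$ and $m^2N$, so that $m=1$. Then $0\leq N\leq1$ by Lemma \ref{lm:max}. If $\theta_1\leq\pi$, then $\lambda$ is bounded, and \eqref{eq:hopf} and Lemma \ref{lm:max} give $\lambda\leq1$. Hence $N\geq1/2$. From now on let $\theta_1>\pi$.

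We use the Lawson correspondence. The rescaled metric and traceless shape operator, together with the mean curvature $-1$, satisfy the flat Gauss--Codazzi equations. We check that they define an admissible surface in a flat spacetime with particles. Develop the universal cover of a punctured disk around $p_i$ into $\R^{2,1}$. Since $|B|=O(r^{\alpha-1})$, the position and the normal converge at the puncture. Their limits are fixed by the holonomy, which is therefore a rotation about a time-like line. The projection along this line is asymptotically isometric. It exhibits the disk as an admissible graph in the flat model $X_{\theta_i}$. So Proposition \ref{prop:blowup} applies.

Suppose that $\min N\to0$ along a sequence of surfaces, and put $\rho=\rho(S)$. Assume first that $\rho$ stays bounded below. Then the surfaces are covered by charts of definite size in which $\lambda^2$ is bounded in $L^{p/2}$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, $N\to0$ in $L^1$ on one such chart. Since $0\leq N\leq1$, the left-hand side of \eqref{eq:lapse} tends to $0$ as a distribution, which is absurd.

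We may thus assume that $\rho\to0$ and that the rescaled surfaces converge to a flat cigar, with cone points $p_1$ and $p_2$. Put $a=\theta_1/2\pi\in(\frac12,1)$ and $b=2(\theta_1-\pi)=2(\pi-\theta_2)$. Choose conformal coordinates $z$ converging to a global coordinate on the cigar, with $p_i$ at $z_i$. On any fixed disk in the $z$-plane,
\[
I\asymp\rho^2|z-z_1|^{2a-2}|z-z_2|^{-2a}|dz|^2 .
\]
Let $G$ solve $\Delta G-G=b(\delta_{p_1}-\delta_{p_2})$. By \eqref{eq:hopf}, $w=\log\lambda+G$ satisfies $\Delta w\geq2(\lambda^2-1)+G$ on the whole surface. In particular $w$ is bounded above. The right-hand side is positive where $w>2$, so Lemma \ref{lm:max} gives
\begin{equation}\label{eq:lambda}
\lambda\leq e^{2-G}.
\end{equation}

Let $\zeta$ be a cut-off function supported in a fixed $z$-disk $U$ and equal to $1$ near $z_1$ and $z_2$. Write
\[
G=\zeta\,\frac b{2\pi}\log\Big|\frac{z-z_1}{z-z_2}\Big|+G_1 .
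\]
We claim that $G_1$ is uniformly bounded. The measure $(\Delta G_1-G_1)\,dA$ is supported in $U$, and its density with respect to $|dz|^2$ is bounded in $L^q$ for some $q>1$. Its total mass is $O(\rho^2)$, because the two Dirac masses cancel. Hence $\int G_1\,dA=O(\rho^2)$.

By the maximum principle, $\Lambda=\max|G_1|$ is attained in $\overline U$. If $\Lambda\to\infty$, a subsequence of $G_1/\Lambda$ converges to a bounded harmonic function on $\C$, hence to $\pm1$. By the maximum principle again, $G_1$ then has constant sign. So $|\int G_1\,dA|\geq c\Lambda\rho^2$, a contradiction. This proves the claim.

By \eqref{eq:lambda}, $\lambda$ is now bounded outside $U$, while on $U$
\[
\lambda^2\,dA\leq C\rho^2|z-z_1|^{-2a}|z-z_2|^{2a-2}|dz|^2 .
\]
Both exponents exceed $-2$. The logarithmic potential of $2\lambda^2\mathbf 1_U\,dA$ is therefore $O(\rho^2)$ on a larger fixed disk, and so is its gradient away from $\overline U$. Cutting it off in that disk, we obtain a function $\psi$ with $|\psi|\leq C$ and $\Delta\psi\geq2\lambda^2-C$. For a small constant $c>0$, the function $ce^\psi$ is a subsolution of \eqref{eq:lapse}. Thus $N\geq ce^\psi$, which contradicts $\min N\to0$.
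\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\kappa\geq0$]
By Proposition \ref{prop:sign} we may choose the time orientation so that Proposition \ref{prop:leaves} applies. Suppose that a point $z$ lies in the future of every leaf. We argue as for \eqref{eq:speed}, now using Proposition \ref{prop:lapse}. For $H_1<H_2$ in $\mathcal J$ this gives
\[
d_{S_{H_1}}(z)\geq d_{S_{H_2}}(z)+\int_{H_1}^{H_2}\frac{c\,dH}{H^2-\kappa}.
\]
The integral diverges as $H_2\to-\sqrt\kappa$, which is impossible. So the leaves cover $M$.
\end{proof}

\section{Convexity and collisions}\label{sec:convex}

In this section we prove the two remaining theorems.

\subsection{Application to convex Cauchy surfaces}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Consider a leaf of the foliation given by Theorem \ref{thm:main}. We claim that $\sup\lambda<m$. We may assume that $\lambda\not\equiv0$. Since no angle exceeds $\pi$, \eqref{eq:hopf} and Lemma \ref{lm:max} give $w=\log(\lambda/m)\leq0$. They also give $\Delta w\geq4m^2w$ on the whole surface. By the strong maximum principle, either $\sup w<0$ or $w\equiv0$. In the second case $K\equiv0$, which contradicts $\chi(\Sigma,\bm\theta)<0$. This proves the claim.

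If $\kappa\geq0$, then $m\leq-H$. So the principal curvatures $H\pm\lambda$ of every leaf lie in a compact subset of $(-\infty,0)$.

If $\kappa=-1$, take the leaf $S$ with $H=0$, on which $\sup\lambda<1$. Its normal field is Lipschitz, and it is tangent to the singular lines at the cone points. Its normal flow is non-degenerate on an open interval containing $[-\pi/4,0]$. As in Lemma \ref{lm:collar}, the resulting product is a globally hyperbolic spacetime with particles, which embeds in $M$ by (C1). The surface at distance $\pi/4$ in the past of $S$ is orthogonal to the singular lines. Its principal curvatures are $\tan(\pm\arctan\lambda-\pi/4)$, and they lie in a compact subset of $(-\infty,0)$.
\end{proof}

\subsection{Spacetimes without a CMC foliation}
We split one particle into two by a local surgery, of the kind used in \cite{BG}, \cite{BBS2} and \cite[Section 6]{BSe}. The obstruction to a foliation comes from a barrier near the splitting point.

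\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{The construction.} Suppose that $\theta_0=\theta_1+\theta_2-2\pi>0$, and let $\theta'$ be slightly less than $\theta_0$. By \cite{Tro}, $\Sigma$ has a hyperbolic metric $h$ with cone angles $(\theta',\theta_3,\dots,\theta_n)$. We choose $h$ to depend continuously on $\theta'$, up to and including $\theta'=\theta_0$. The choices in the next paragraph can then be made uniformly in $\theta'$. Let $M_0$ be the spacetime $-dt^2+s_{-\kappa}(t)^2h$ of curvature $\kappa$, and let $L$ be its line of angle $\theta'$.

An early slice of $M_0$ is umbilical, with principal curvatures less than $-2$. Perturb it slightly in $C^2$ so that, near $L$, it coincides with a sphere centred at a point $o\in L$ of $M_0$. The perturbed surface $S$ has principal curvatures less than $-1$. Now use the coordinates $(t,r,\varphi)$ of $X_{\theta'}$ around $L$, with $t(o)=0$, and put
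\[
\Phi=t+r/2 .
\]
By \eqref{eq:graph}, the level sets of $\Phi$ are space-like with $H>0$ for $0<r\leq r_0$, if $r_0$ is small. We also take $r_0$ so small that these coordinates cover the cylinder $\{r\leq r_0\}$ from $t=-r_0$ to slightly beyond $S$.

Near $L$, the future of $o$ is a cone $-d\tau^2+s_{-\kappa}(\tau)^2h'$. Here $h'$ is the metric on the double of a hyperbolic wedge of angle $\theta'/2$, with vertex $O$. Since $\theta'<\theta_0$, we can cut from the wedge a triangle $Oq_1q_2$ with angles $\theta'/2$, $\pi-\theta_1/2$ and $\pi-\theta_2/2$. The double of what remains has two cone points $q_1$ and $q_2$, of angles $\theta_1$ and $\theta_2$. The triangle shrinks to a point as $\theta'\to\theta_0$. So we may assume that the cone over it, up to slightly beyond $S$, lies in $\{r<r_0\}$ and meets $S$ in its spherical part.

Remove $J^-(o)$ and the cone over the doubled triangle, and glue together the two copies of the wall over $q_1q_2$. The line $L$ is replaced by two lines $L_1$ and $L_2$, of angles $\theta_1$ and $\theta_2$. The surface $S$ becomes a strictly convex surface $S_0$, orthogonal to the singular lines. Let $M$ be the maximal extension of the interior of the domain of dependence of $S_0$. It contains
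\[
\Omega=\{r\leq r_0,\ \Phi\geq0\}\cap J^-(S_0),
\]
since every future-inextendible causal curve starting in this set reaches $S_0$.

The lines $L_1$ and $L_2$ have no past endpoint in $M$. Indeed, a point of either line with parameter $\tau$ is in the future of the point of the other line with parameter $c\tau$, for a fixed $c>0$. By (C2), a past endpoint of one line would therefore also be an endpoint of the other. This is impossible, because singular lines are disjoint.

\emph{The obstruction.} Suppose that $M$ is foliated by Cauchy surfaces. Some leaf $S'$ has in its future both $S_0$ and the circle $\{r=r_0,\ \Phi=0\}$. We show that the mean curvature of $S'$ takes both signs.

Let $x'\in S'$ be farthest from $S_0$, and let $x\in S_0$ be the other end of a maximising geodesic. Near $x$, the surface $S_0$ lies in the future of the tangent umbilical surface of principal curvature $-1$. The past equidistants of this surface have $H\leq-1$. They are smooth up to $x'$, because its focal distance exceeds that of $S_0$. The surface $S'$ touches one of them from the future at $x'$. By Lemma \ref{lm:touch}, $\inf_{S'}H\leq-1$.

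On the other hand, $S'$ meets $L_1$ at a point of $\Omega$ where $\Phi>0$. The sets $\Omega\cap\{\Phi\geq\varepsilon\}$ are compact for $\varepsilon>0$. So $\Phi$ attains a positive maximum on $S'\cap\Omega$, at a point $z$. By the choice of $S'$ we have $r(z)<r_0$, so $z$ is a local maximum of $\Phi$ on $S'$.

In the future cone of $o$, at fixed $\tau$, the function $\Phi$ increases strictly with the hyperbolic distance from $O$. This distance increases to first order on both sides of the segment $q_1q_2$. Hence $\Phi$ has a convex crease along the wall, and $z$ is not on the wall. The distance also increases to first order along the continuation of $Oq_i$ beyond $q_i$, whereas $\tau$ is stationary on $S'$ at $L_i$ by orthogonality. Hence $z$ is not on $L_1$ or $L_2$. So $S'$ touches a smooth level set of $\Phi$ from the past at $z$, and $H(z)>0$. Therefore $S'$ does not have constant mean curvature.
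\end{proof}

\end{document}
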